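\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\At}{\tilde A}
\newcommand{\Ft}{\tilde F}
\newcommand{\pl}{\partial}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{\bf On Nuclei in Holographic QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study static solitons of the five-dimensional Yang--Mills--Chern--Simons action of the Sakai--Sugimoto model with two flavors. We prove that, at large 't Hooft coupling $\lambda$, the energy attains its absolute minimum at baryon numbers two, three and four, and that these solitons are bound against any breakup by an energy at least of order $N_c/\lambda$. No symmetry or instanton ansatz is assumed. The proof shows that the tail of a minimizer is a linear field whose source is fixed by ADHM data, and that its pion dipole moment cannot vanish when the charge is at most three.
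\end{abstract}

\section{Introduction}

Gauge/gravity duality \cite{MAL,WIT} turns questions about strongly coupled gauge theories into questions about classical fields in higher dimensions. In the model of Sakai and Sugimoto \cite{SS}, mesons are modes of a five-dimensional gauge field on probe D8-branes, and baryon number is the instanton number of a spatial slice. A classical nucleus is then a field of least energy with given instanton number. Such a field need not exist, since the infimum might be approached only by moving the baryons infinitely far apart.

Imaanpur \cite{IMA} found instantons of the Euclidean theory that do not depend on the holographic coordinate $z$, proposed static monopole strings, and observed that self-dual fields fail to solve the static equations. His configurations extend along $z$ and have infinite total action or energy. Localized baryons rely on the Chern--Simons term. They were approximated by small BPST instantons in \cite{HSSY,HRYY}, and the spherically symmetric baryon and its tail were studied numerically and asymptotically in \cite{BS}. Nuclear forces were computed from two-instanton fields in \cite{HSS,KZ}. The closest work to ours is that of Baldino, Bolognesi, Gudnason and Koksal \cite{BBGK}. They superposed linearized tails, obtained a two-body potential of order $N_c/\lambda$, and found bound states of this point-particle model up to baryon number eight. To our knowledge, it has not been proved that the nonlinear theory has a minimizer with baryon number above one. In the Skyrme model, Esteban \cite{EST} reduced the corresponding problem to strict binding inequalities. Manton, Schroers and Singer \cite{MSS}, building on unpublished work of Castillejo and Kugler, obtained attraction under assumptions on regularity and on the leading multipoles. We borrow from these works the reduction to binding inequalities and the use of rotations to make pion exchange attractive.

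In this paper we treat the full static problem. Let $M_B$ be the infimum of the mass at baryon number $B$, as defined in section 2.

\medskip\noindent{\bf Theorem.} {\it There are $\lambda_0,c>0$ such that, for $\lambda\ge\lambda_0$, the infimum $M_B$ is attained for $B=1,2,3,4$, and
\begin{equation}\label{main}
M_B\le M_{B_1}+\dots+M_{B_m}-c\,\frac{N_c}{\lambda}
\end{equation}
whenever $B=B_1+\dots+B_m\le4$ with $m\ge2$ and all $B_i\ge1$. Moreover, for every $B\ge2$ there is $c_B>0$ such that $M_B\le BM_1-c_BN_c/\lambda$ for all sufficiently large $\lambda$.}

\medskip
The minimizers are finite-energy weak solutions of the static field equations. The main difficulty is that the binding energy is smaller than the mass by a factor $\lambda^{-2}$, while the instanton approximation gives the mass only to relative order $\lambda^{-1}$. We therefore never compute the energy of the cores. We keep the cores of exact minimizers unchanged and modify only the field outside them.

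The paper is arranged as follows. Section 2 sets up the energy and shows that fields of low energy concentrate on instantons. Section 3 determines the field outside the instantons. In section 4 we derive the binding inequality from pion exchange, and in section 5 we use it to prove existence. Section 6 contains conclusions and open questions.

\section{Static 5d Energy and 4d Instantons}

\subsection{The energy functional}

With two flavors and $M_{KK}=1$, the action is \cite{SS,HSSY}
\begin{equation}
S=-\kappa\int d^4x\,dz\,\tr\Big(\tfrac12h\,\mathcal F_{\mu\nu}^2+k\,\mathcal F_{\mu z}^2\Big)+\frac{N_c}{24\pi^2}\int {\rm CS}_5(\mathcal A),\qquad \kappa=\frac{\lambda N_c}{216\pi^3},
\end{equation}
where $h=(1+z^2)^{-1/3}$ and $k=1+z^2$. The static equations truncate consistently to the spatial components $A$ of the $SU(2)$ field and the time component $\hat A_0$ of the $U(1)$ field \cite{HSSY,BS}. We use the coordinate $w=\int_0^z(1+z'^2)^{-2/3}dz'$, which has a finite range $|w|<L$. Space becomes the slab $\Omega=\R^3\times(-L,L)$, with points $y=(x,w)$, and the warp factors combine into $W=(1+z^2)^{1/3}$. This function is even and increases with $|w|$. Also $W-1$ is bounded below by a positive multiple of $w^2$, it is $O(w^2)$ near $w=0$, and $\int_{-L}^L dw/W=\pi$.

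From now on we use the flat metric, and $\B_r(p)$ is the ball in $\R^4$ of radius $r$ about $p$. We take $A$ antihermitian, with $\ip{a,b}=-\tr ab$ and $|F|^2=\sum_{M<N}\ip{F_{MN},F_{MN}}$. The topological density and the baryon number are given by
\[
q=|F^+|^2-|F^-|^2,\qquad \int q=8\pi^2B .
\]
The terms of the Lagrangian that contain $\hat A_0$ are $\frac\kappa2W|\nabla\hat A_0|^2+\frac{N_c}{16\pi^2}\hat A_0q$. Eliminating $\hat A_0$ gives the mass $\kappa E$, where
\begin{equation}\label{E}
E[A]=\int_\Omega W|F|^2+\ep^4\|q\|_*^2,\qquad \ep^4=\frac{(27\pi)^2}{8\lambda^2},
\end{equation}
and $\|q\|_*$ is the supremum of $\int q\phi$ over $\phi\in C_c^\infty(\Omega)$ with $\int W|\nabla\phi|^2\le1$. Equivalently, $\|q\|_*^2=\int W|\nabla\omega|^2$, where $-{\rm div}(W\nabla\omega)=q$ and $\omega$ vanishes at $w=\pm L$. Sobolev's inequality gives $\|q\|_*\le C\|q\|_{4/3}$. Note that $\kappa\ep^4=27N_c/(64\pi\lambda)$.

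A \emph{configuration} is a connection on $\R^4$ with $F=0$ for $|w|>L$ and $E<\infty$. The first condition says that there are no external flavor fields at $z=\pm\infty$. Locally we require $A\in L^4$ and $dA\in L^2$, with gauge changes in $W^{1,4}$. Two such connections can be joined along a sphere on which their tangential components agree. We write $E_B$ for the infimum of $E$ at baryon number $B$, so that $M_B=\kappa E_B$.

We use three standard facts. For the treatment of this class of connections see \cite{SIL}.
\begin{itemize}
\item[(i)] There is $\delta_0>0$ such that a connection on a ball, or on $\R^4$, with $\|F\|_2^2\le\delta_0$ has a gauge with $d^*A=0$ and $\|A\|_4+\|\nabla A\|_2\le C\|F\|_2$. An $H^1$ connection on the unit $S^3$ with $\|F\|_2^2\le\delta_0$ has a gauge with $\|A\|_{H^1}\le C\|F\|_2$ \cite{U1}.
\item[(ii)] If $\|F\|_2$ is bounded along a sequence, and $\int|F|^2\le\delta_0$ on all balls of some fixed radius, then a subsequence converges weakly in $H^1$ in local gauges \cite{SED}. Since $q$ is locally the differential of the Chern--Simons form, it then converges as a distribution.
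\item[(iii)] If $F\in L^2(\R^4)$, then $B$ is an integer \cite{U3}. If also $F^-=0$, the connection is an ADHM instanton \cite{U2,ADHM}.
\end{itemize}

Under $A\to A+tb$, with $b\in C_c^\infty(\Omega)$, the form $q\,d^4y$ changes by the differential of
$2t\ip{b\wedge F}+t^2\ip{b\wedge d_Ab}+\frac13t^3\ip{b\wedge[b\wedge b]}$, which is in $L^2$. Hence a minimizer satisfies the static field equation
\begin{equation}\label{EL}
\int W\ip{F,d_Ab}=2\ep^4\int d\omega\wedge\ip{b\wedge F}.
\end{equation}

Finally, let $\K s$ be the decaying solution $a$ of $(da)^-=s$, $d^*a=0$ on $\R^4$. It is a convolution with a kernel of degree $-3$. It maps $L^2$ to $L^4$ and $L^{4/3}$ to $L^2$, and $\|\nabla\K s\|_2\le C\|s\|_2$. By the Stein--Weiss inequality \cite{SW}, the bound from $L^{4/3}$ to $L^2$ remains true when $s$ and $\K s$ are both multiplied by $|y-p|^{1/2}$.

\subsection{Concentration on instantons}

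Subtracting the topological term from (\ref{E}) gives
\[
E-8\pi^2B=\int(W-1)|F|^2+2\|F^-\|_2^2+\ep^4\|q\|_*^2 .
\]
Take $B$ BPST instantons of size $\ep$ centered on $w=0$, and cut them off, in singular gauge, in disjoint balls of fixed radius. This shows that $E_B\le8\pi^2B+C_B\ep^2$. So for $1\le B\le4$, every configuration with $E\le E_B+\ep^2$ satisfies
\begin{equation}\label{low}
\int(W-1)|F|^2+\|F^-\|_2^2+\ep^4\|q\|_*^2\le C_0\ep^2
\end{equation}
with a fixed $C_0$. We derive two local estimates.

First, for any ball of radius $r\le L/8$,
\begin{equation}\label{ball}
\int_{\B_r}|F|^2\le C\,(r/\ep+\ep^2).
\end{equation}
If the center has $|w|\ge L/2$, this follows from the first term of (\ref{low}). Otherwise write $|F|^2=q+2|F^-|^2$, and test $q$ with a cutoff $\phi$ supported in $\B_{2r}$, using $\|\nabla\phi\|_2\le Cr$ and $\|q\|_*\le C/\ep$.

Second, if $e=\int_{\B_{2r}}|F|^2\le\delta_0$ and $0<\theta<1$, then
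\begin{equation}\label{thin}
\int_{\B_r}|F|^2\le C(\theta+e)e+C\int_{\B_{2r}}\Big(|F^-|^2+\frac{w^2}{\theta^2r^2}|F|^2\Big).
\end{equation}
To see this, scale to $r=1$ and use the gauge (i). The form $s=(dA)^-$, restricted to $\B_2$, has $\|s\|_2\le\|F^-\|_{L^2(\B_2)}+Ce$. The form $A-\K s$ is harmonic in $\B_2$, so its gradient is at most $C\sqrt e$ on $\B_1$. This bounds the integral over $\B_1\cap\{|w|<\theta\}$. On the rest of $\B_1$ we have $1\le w^2/\theta^2$.

Now take a sequence satisfying (\ref{low}) with $\ep\to0$. We suppress its index and pass to subsequences freely. By (\ref{ball}) and (ii), the rescaled fields $\ep A(p+\ep y)$ have a limit for any choice of centers $p$. The limit is self-dual, and $|F|^2=q+2|F^-|^2$ converges as a distribution. A non-flat limit has energy at least $8\pi^2$. We can therefore choose a maximal family of centers $p_j$, with $|p_i-p_j|/\ep\to\infty$, whose limits $I_j$ have charges $n_j\ge1$. By (\ref{low}) the centers have $w=O(\ep)$, so we may put them on $w=0$. We claim that
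\begin{equation}\label{tight}
\lim_{K\to\infty}\ \limsup_{\ep\to0}\int_{\R^4\setminus\bigcup_j\B_{K\ep}(p_j)}|F|^2=0,
\qquad\text{and hence}\qquad \sum_jn_j=B .
\end{equation}
Fix $\theta\le\delta_0$ and $K_1$, and put $r=K_1\ep$. For large $K$ and small $\ep$, each ball $\B_{2r}$ centered in the region of integration has $e\le\theta$. Otherwise a diagonal sequence would give a further non-flat limit. Summing (\ref{thin}) over a cover with bounded overlap bounds the integral by $C(\theta+\ep^2+\theta^{-2}K_1^{-2})$. Letting $K_1\to\infty$ and then $\theta\to0$ proves (\ref{tight}).

\section{The Field Outside the Instantons}

In this section $A$ runs through a sequence of minimizers with $\ep\to0$ and $1\le B\le3$. We show that outside the instantons $F/\ep^2$ tends to a linear field, and we find its source. The symbol $\lesssim$ allows constants independent of $\ep$.

A maximal set of centers $p_j$ at bounded mutual distances is called a \emph{cluster}. Each cluster is viewed in translated coordinates in which its centers converge. The limit points $P$ are its \emph{sites}, and $n_P$ is the total charge that converges to $P$. Fix $r_0$ so that the closed balls $\B_{2r_0}(P)$ are disjoint and lie in $\Omega$.

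If finitely many integral bounds hold on a spherical shell, then by Fatou's lemma they hold, along a subsequence, on almost every sphere in the shell. We use only such spheres.

\subsection{A global gauge}

Fix a large $K$. By (\ref{tight}), around each $p_j$ there is a sphere of radius between $K\ep$ and $2K\ep$ on which the rescaled curvature is small. Put the connection on this sphere in the gauge (i), extend it radially inward, and cut it off before the center. Use this in place of $A$ inside the sphere. The resulting connection has $\|\Ft\|_2$ as small as we wish, by the choice of $K$. Let $\At$ be its form in the gauge (i) on $\R^4$. Outside the filled balls, $\At$ is just $A$ in a particular gauge.

Write $\Ft^-=s_0+\sum_js_j$, where $s_j$ is supported in the $j$th filled ball and $s_0$ outside all of them. Then $\|s_0\|_2\lesssim\ep$ and $\|s_j\|_2\lesssim1$. We have
\[
(1+\T)\At=\K\Ft^-,\qquad \T u=\K\big(\tfrac12[\At\wedge u]\big)^- .
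\]
The norm of $\T$ is at most $C\|\At\|_4$ on $L^4$, on $L^2$, and on $L^2$ with weight $|y-p_j|$. We fix $K$ so that these norms are less than $1/2$. Then $\At=v+\sum_ju_j$, where $v=(1+\T)^{-1}\K s_0$ and $u_j=(1+\T)^{-1}\K s_j$, and
\begin{equation}\label{uv}
\|v\|_4\lesssim\ep,\qquad \int\Big(1+\frac{|y-p_j|}{\ep}\Big)|u_j|^2\lesssim\ep^2 .
\end{equation}
In particular $\|\At\|_2\lesssim\ep$ on bounded sets. For a cutoff $\chi$ supported away from the sites,
\[
\|\nabla(\chi\At)\|_2\lesssim\|F^-\|_2+\|\At\|_4\|\chi\At\|_4+\|\,|\nabla\chi|\At\|_2 .
\]
The middle term can be absorbed. Thus
\begin{equation}\label{H1}
\|\At\|_{H^1(U)}\lesssim\ep\quad\text{for compact $U$ containing no site.}
\end{equation}

We now rewrite the field equation. Let $\zeta$ be a cutoff, fixed in the rescaled coordinates, that vanishes on the balls $\B_{2K\ep}(p_j)$ and equals one outside the balls $\B_{4K\ep}(p_j)$. Put
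\[
\Phi=(W-*)\Ft=(W-1)\Ft+2\Ft^- .
\]
Apply (\ref{EL}) to $\zeta b$ and subtract the Bianchi identity $\int\ip{*F,d_A(\zeta b)}=0$. Using also $\int\ip{*d\At,db}=0$, we get for $b\in C_c^\infty(\Omega)$
\begin{equation}\label{lin}
\int W\ip{d\At,db}=\int\ip{\sigma,db}+\int\ip{\tau+\tau_C,b},
\end{equation}
where
\begin{gather*}
\sigma=(1-\zeta)\Phi-(W-*)(\At\wedge\At),\\
\int\ip{\tau,b}=-\int\ip{\Phi,\,d\zeta\wedge b+\zeta[\At\wedge b]},\qquad
\int\ip{\tau_C,b}=2\ep^4\int\zeta\,d\omega\wedge\ip{b\wedge F}.
\end{gather*}
On compact subsets of $\Omega$, (\ref{low}) shows that $\Phi$ is $O(\ep)$ in $L^2$ outside the filled balls. It is $O(1)$ in $L^2$ inside them. Also $\|d\zeta\|_2\lesssim\ep$ and $\|\nabla\omega\|_2\lesssim1/\ep$. Hence on compact subsets of $\Omega$
\begin{equation}\label{src1}
\|\sigma\|_1+\|\tau\|_1\lesssim\ep^2,\qquad\|\tau_C\|_1\lesssim\ep^3 .
\end{equation}
On those that contain no site, (\ref{H1}) gives in addition
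\begin{equation}\label{src2}
\|\sigma\|_2+\|\tau\|_{4/3}\lesssim\ep^2,\qquad\|\tau_C\|_1\lesssim\ep^4 .
\end{equation}

\subsection{Replacing the exterior}

We first find the limit of the Coulomb potential. For $\psi\in C_c^\infty(\Omega)$, let $u$ be the finite-energy solution of $-{\rm div}(W\nabla u)=\psi$ that vanishes at $w=\pm L$. It is bounded by the maximum principle. It is in $L^2$, so it tends to zero as $|x|\to\infty$ with $|w|\le L/2$. By (\ref{tight}),
\[
\int\omega\psi=\int qu\longrightarrow8\pi^2\sum_Pn_Pu(P),
\]
where the sum runs over the cluster in view. So $\omega$ converges as a distribution to the Dirichlet potential $\omega_0$ of the point charges $8\pi^2n_P$.

On a shell around a site, let $\omega_1$ solve the Dirichlet problem with source $q$. Then $\|\nabla\omega_1\|_2\lesssim1/\ep$, and $\|\nabla\omega_1\|_{6/5}\lesssim\|q\|_{L^1({\rm shell})}\lesssim\ep^2$. On a sphere $S$ in the shell, interpolation gives $\|\nabla\omega_1\|_{L^{3/2}(S)}\lesssim\ep^{1/2}$. The difference $\omega-\omega_1$ solves the homogeneous equation, so it converges smoothly inside the shell. Since $L^{3/2}(S)\subset H^{-1/2}(S)$, the normal derivatives satisfy
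\begin{equation}\label{flux}
\pl_n\omega\to\pl_n\omega_0\quad\text{in }H^{-1/2}(S).
\end{equation}

Choose such a sphere $S$ around every site, and keep the fields inside the spheres. We allow the clusters to come from several minimizers, and each cluster may be moved by a translation, a rotation and an isospin rotation. Let $\Omega_e$ be the part of $\Omega$ outside the spheres. Let $a$ be a 1-form on $\Omega_e$, supported in finitely many sets of fixed size away from $w=\pm L$, with $\|a\|_{H^{3/2}}\lesssim\ep$. Suppose that $a$ agrees on each sphere with the inside field in some gauge. Joining the fields gives a configuration $A'$. Its baryon number is an integer within $o(1)$ of the sum of the original ones, so it equals that sum.

Since $H^{3/2}\subset L^8\cap W^{1,8/3}$, we have $\|q[a]\|_{4/3}\lesssim\ep^2$. For a test function $\phi$,
\[
\int q[A']\phi=\int_{\rm in}W\nabla\omega\cdot\nabla\phi-\sum_S\int_S\phi\,W\pl_n\omega+\int_{\Omega_e}q[a]\phi ,
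\]
where ``in'' is the union of the balls. By (\ref{flux}), the last two terms are at most $(N+o(1))(\int_{\Omega_e}W|\nabla\phi|^2)^{1/2}$, where
\[
N=\sup\Big\{\sum_S\int_S\phi\,W\pl_n\omega_0\ :\ \phi\in C_c^\infty(\Omega),\ \int_{\Omega_e}W|\nabla\phi|^2\le1\Big\}.
\]
The trace and Poincar\'e inequalities show that $N$ is bounded, uniformly in the positions of well separated clusters. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{repl}
E[A']\le\int_{\rm in}W\big(|F|^2+\ep^4|\nabla\omega|^2\big)+\int_{\Omega_e}W|F[a]|^2+\ep^4N^2+o(\ep^4).
\end{equation}
To match boundary values we use the harmonic extension from $S$, multiplied by a cutoff, and denote it by ${\rm ext}$. It is bounded from $H^{1/2}(S)$ to $H^1$, and from $H^1(S)$ to $H^{3/2}$.

\subsection{The size of the tail}

Let $T(r)$ be the integral of $W|F|^2$ outside the balls $\B_r(P)$ of all clusters. We show that $T(r)\lesssim\ep^4$ for every fixed $r>0$.

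In $\B=\B_{r_0}(P)$ write $\At=X+Y$. Here $X$ minimizes $\int_\B W|dX|^2$ among forms with the same tangential boundary values as $\At$, and the gauge is fixed by $d^*Y=0$. Thus $d^*(WdX)=0$, $d^*X=0$, and $Y$ has zero tangential part on $\pl\B$.

For $\psi\in L^6(\B)$, let $b$ be the co-closed form with zero tangential part that solves $d^*(Wdb)=\psi$ modulo gradients of $H^1_0$ functions. Elliptic regularity for the Hodge Laplacian with these boundary conditions \cite{SCH}, perturbed by first-order terms, gives $\|b\|_{C^1}\lesssim\|b\|_{W^{2,6}}\lesssim\|\psi\|_6$. After extending $b$ by zero and mollifying, we may use it in (\ref{lin}). Since $\int\ip{Y,\psi}=\int W\ip{d\At,db}$, the bound (\ref{src1}) gives
\begin{equation}\label{Y}
\|Y\|_{L^{6/5}(\B)}\lesssim\ep^2 .
\end{equation}

Let $t$ be the largest $L^2$ norm of $d\At$ on the shells $r_0/2<|y-P|<r_0$. By (\ref{H1}), $t\lesssim\ep$ and $t^2\lesssim T(r_0/2)+\ep^4$. On such a shell $\At=d\xi_0+\alpha$ with $\|\alpha\|_{H^1}\lesssim t$. Cutting off $\xi_0$ and $\alpha$ separately gives a competitor for $X$, so $\|dX\|_{L^2(\B)}\lesssim t$. Also $\|X\|_{6/5}\lesssim\ep$. Interior estimates and the radial gauge then give, on $\B_{r_0/2}(P)$,
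\begin{equation}\label{X}
X=d\xi+X_1,\qquad\|\xi\|_{C^3}\lesssim\ep,\qquad\|X_1\|_{C^2}\lesssim t,\qquad X_1(P)=0 .
\end{equation}

On shells inside $\B_{r_0/2}(P)$, the form $Y$ solves the elliptic system
\[
(d^*Wd+dWd^*)Y=d^*\sigma+\tau+\tau_C .
\]
Let $Y''$ solve the Dirichlet problem for this operator with source $\tau_C$ restricted to a slightly larger shell, and put $Y'=Y-Y''$. By (\ref{src2}), $\|Y''\|_{W^{1,6/5}}\lesssim\ep^4$. Since $L^{4/3}\subset H^{-1}$, (\ref{src2}) and (\ref{Y}) give $\|Y'\|_{H^1}\lesssim\ep^2$. By (\ref{H1}) and (\ref{X}), $\|Y''\|_{H^1}\lesssim\ep$. On a sphere $S$ we have $W^{1,6/5}(S)\subset L^2(S)$, so interpolation gives $\|Y''\|_{H^{1/2}(S)}\lesssim\ep^{5/2}$. Therefore
\begin{equation}\label{YS}
\|Y\|_{H^{1/2}(S)}\lesssim\ep^2,\qquad\|Y\|_{H^1(S)}\lesssim\ep .
\end{equation}

Let $r<r_0/8$, and choose spheres with radii between $r$ and $2r$. Let $\chi$ be a cutoff equal to one on $\B_{2r}(P)$ and supported in $\B_{4r}(P)$, with $|\nabla\chi|\le C/r$. Near each site take
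\[
a=d(\chi\xi)+\chi X_1+{\rm ext}\,Y .
\]
By (\ref{X}) and (\ref{YS}), $\|a\|_{H^{3/2}}\lesssim\ep$ and $\int W|F[a]|^2\le Cr^4t^2+C_r\ep^4$, where $C$ does not depend on $r$. Since $A$ is a minimizer, (\ref{repl}) gives
\[
T(2r)\le Cr^4\,T(r_0/2)+C_r\ep^4 .
\]
But $T(r_0/2)\le T(2r)$. For all small $r$ the first term can thus be absorbed, and we conclude that
\begin{equation}\label{tail}
T(r)\lesssim\ep^4\quad\text{for each }r>0,\qquad t\lesssim\ep^2 .
\end{equation}

\subsection{The linear limit}

We can now improve (\ref{uv}). Split $s_0$ into its part within distance $\delta$ of the sites and the rest. The first part has $L^{4/3}$ norm at most $C\delta\ep$. The second has $L^2$ norm at most $C_\delta\ep^2$, by (\ref{tail}). Hence $v=o(\ep)$ in $L^2$ on bounded sets. By (\ref{uv}), it follows that $\At=o(\ep)$ in $L^2$ on compact sets that contain no site.

By (\ref{Y}), (\ref{X}) and (\ref{tail}), $d\At/\ep^2$ converges to a closed distributional 2-form $f$ on $\R^4$. Away from the sites, $f$ is also the weak limit of $F/\ep^2$. So it vanishes for $|w|>L$, and $\int W|f|^2$ is finite outside any neighborhood of the sites.

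Let $A_j$ be the weak limit of $\ep\At(p_j+\ep y)$. It is co-closed and lies in $L^2\cap L^4$, with gradient in $L^2$. Outside $\B_{2K}$ it is gauge equivalent to $I_j$, so its curvature is self-dual there. Hence $(dA_j)^-$ is integrable, and we define
\[
\D_j=\int_{\R^4}(dA_j)^-,\qquad \D_P=\sum_{p_j\to P}\D_j .
\]
These are constant $su(2)$-valued anti-self-dual forms.

Divide (\ref{lin}) by $\ep^2$. Adding a gradient to $b$ does not change the left side, so we may assume that $b$ vanishes at the sites. The term with $\tau$ then tends to zero, because $b$ is small near the sites and $\At=o(\ep)$ away from them. The term with $\tau_C$ tends to zero by (\ref{src1}). In the rescaled coordinates around $p_j$, the form $\sigma$ converges weakly to $2(dA_j)^-$. For $K'>4K$, its $L^1$ norm on the support of $b$ outside the balls $\B_{K'\ep}(p_j)$ is at most $C\ep^2/K'+o(\ep^2)$, by (\ref{uv}). We obtain
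\begin{equation}\label{feq}
\int W\ip{f,db}=2\sum_P\ip{\D_P,db(P)},\qquad b\in C_c^\infty(\Omega).
\end{equation}

We also need the limit of the gauge field near a sphere. On shells inside $\B_{r_0/2}(P)$, the form $dY=F-\At\wedge\At-dX$ is now $O(\ep^2)$ in $L^2$. Together with $d^*Y=0$ and (\ref{Y}), this gives $\|Y\|_{H^1}\lesssim\ep^2$ there. The gauge transformation $e^{-\xi}$ turns $\At$ into $X_1+Y+O(\ep^2)$ in $H^1$. In this gauge $A/\ep^2$ converges weakly in $H^1$ on the shell to a form $a_P$ with $da_P=f$. By compactness of the embedding $H^1(S)\subset H^{1/2}(S)$, on a suitable sphere
\begin{equation}\label{trace}
A/\ep^2\ \text{is bounded in }H^1(S)\quad\text{and}\quad A/\ep^2\to a_P\ \text{in }H^{1/2}(S).
\end{equation}

\subsection{The dipole moment}

Identify $\R^4$ with the quaternions, so that $dy\wedge d\bar y$ is self-dual, and identify $su(2)$ with the imaginary quaternions. At large $|y|$, an ADHM instanton of charge $n$ takes the form \cite{ADHM,CWS}
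\[
\frac{{\rm Im}(U^\dagger dU)}{1+|U|^2},\qquad U^\dagger=(\mu_1,\dots,\mu_n)(\Xi-y)^{-1}.
\]
Here $\Xi$ is an $n\times n$ quaternionic matrix, and the quaternions $\mu_l$ are not all zero. Expanding in $1/|y|$, the curvature is
\begin{equation}\label{adhm}
\sum_{l=1}^n\mu_l\,da_0\,\bar\mu_l+O(|y|^{-5}),\qquad a_0=-\frac{{\rm Im}(d\bar y\;y)}{|y|^4}.
\end{equation}
The form $a_0$ is co-closed, and $da_0$ is self-dual away from the origin. Stokes' theorem on the unit ball shows that $a_0=\K(\D_0\delta)$, where $\D_0=\frac{\pi^2}2d\bar y\wedge dy$ and $\delta$ is the Dirac measure.

We compare (\ref{adhm}) with the curvature $F_j$ of $A_j$. Since $A_j=\K(dA_j)^-$ and $A_j\in L^2$, the forms $R^4F_j(Ry)$ converge to $d\K(\D_j\delta)$ away from the origin as $R\to\infty$. Near infinity $A_j$ is related to the ADHM gauge by a transformation $g$ with $\nabla g\in L^4$. By Poincar\'e's inequality, $g(Ry)$ tends to a constant along a subsequence, and we absorb this constant into the $\mu_l$. Thus $d\K(\D_j\delta)=\sum_l\mu_l\,da_0\,\bar\mu_l$ away from the origin. For $a=\K(\D_j\delta)$, the form $\D_j$ is determined by the integrals $\int_{S^3}a\wedge\eta$, with $\eta$ constant and anti-self-dual, and these depend only on $da|_{S^3}$. It follows that $\D_j=\sum_l\mu_l\D_0\bar\mu_l$.

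Summing over a cluster, whose charge $n$ is at most three, we find the total moment
\[
\D=\sum_P\D_P=\sum_{l=1}^n\mu_l\D_0\bar\mu_l .
\]
The three components of $d\bar y\wedge dy$ are orthogonal and of equal length. So, as a $3\times3$ matrix, $\D$ is a nonzero multiple of $\sum_lO(\mu_l)$, where $O(\mu)$ is the map $u\mapsto\mu u\bar\mu$ on imaginary quaternions. For a unit quaternion $\nu$ one has
\[
\tr\,O(\nu)^TO(\mu)=4(\nu\cdot\mu)^2-|\mu|^2 .
\]
Since $n\le3$, we can choose $\nu$ orthogonal to all the $\mu_l$. Then $\tr\,O(\nu)^T\sum_lO(\mu_l)=-\sum_l|\mu_l|^2<0$. Therefore
\begin{equation}\label{nonzero}
\D\neq0\quad\text{for every cluster of charge at most three.}
\end{equation}
This holds whether the instantons in the cluster are separated or merged.

\section{Pion Exchange and Binding}

We now bring two clusters together and show that the exterior energy can be lowered. We begin with an approximation property.

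\begin{itemize}
\item[(A)] {\it Let $g$ be a closed 2-form on $\R^4$ that vanishes for $|w|>L$ and has $\int W|g|^2<\infty$. Then $g$ is a limit, in this norm, of forms $db$ with $b\in C_c^\infty(\Omega)$. If $g$ vanishes near finitely many disjoint closed balls in $\Omega$, the forms $b$ can be taken to vanish near them too.}
\end{itemize}
To prove it, compress $g$ slightly in the $w$ direction and mollify. The compression is continuous in the norm because $W$ increases with $|w|$. So we may assume that $g$ is smooth and supported away from $w=\pm L$. Then $g=dV$ with $V=\int_{-L}^w\iota_{\pl_w}g\,dw$. Above the support, $V$ is a closed $L^2$ form on $\R^3$, and so equals $d\varphi$. Let $\vartheta(w)$ be a smooth step from $0$ to $1$ inside the slab. Then
\[
g=d(V-\vartheta\,d\varphi)-d(\vartheta'\varphi\,dw).
\]
The first potential is in $L^2$ and can be cut off at large $|x|$. In the second we approximate $\varphi$ by functions in $C_c^\infty(\R^3)$, with convergence of the gradients in $L^2$. For the last statement, near each ball write the approximants as a gradient plus a form tending to zero in $H^1$. Then subtract both parts, cutting off the scalar potential and the small form separately.

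\subsection{The far field of a cluster}

Put $D_{P,i}=(\D_P)_{iw}$ and $D_i=\sum_PD_{P,i}$. An anti-self-dual form is determined by these components, so $D\ne0$. Define $\Pi_i(x)=\int f_{iw}\,dw$. This is a closed 1-form on $\R^3$, square integrable outside a compact set. In (\ref{feq}) we may take $b=\phi(x)\,dw/W$, which is the pion mode of \cite{SS}, because a cutoff in $w$ can be removed in the energy norm. This gives ${\rm div}\,\Pi=2\sum_PD_{P,i}\pl_i\delta_P$. Hence
\[
\Pi_i=-\frac1{2\pi}\sum_PD_{P,l}\,\pl_i\pl_l\frac1{|x-P|}.
\]

Write $f=\Pi_i\,dx^i\wedge dw/(\pi W)+f_m$ in the slab. For large $|x|$ both terms are closed and solve the homogeneous equation. Since $\int(f_m)_{iw}dw=0$, there we have $f_m=dV$, where $V=\int_{-L}^w\iota_{\pl_w}f_m\,dw$ vanishes at both ends. The inequality $W(w)\int_{|w|}^Ldw'/W\le L$ gives the Poincar\'e inequality $\int W|V|^2dw\le C\int W|f_m|^2dw$. Test the equation with $\chi^2V$, where $\chi(x)$ rises from $0$ to $1$ between $|x|=R$ and $|x|=R+1$. This is allowed after compressing, mollifying and cutting off as above. We get
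\[
\int_{|x|>R+1}W|f_m|^2\le C\int_{R<|x|<R+1}W|f_m|^2 .
\]
So the energy of $f_m$ decays exponentially. The same argument applies to $\omega_0$. By interior estimates, in the region $|w|\le2r_0$ we have $f=O(|x|^{-3})$, the components $f_{il}$ are exponentially small, and
\begin{equation}\label{far}
f_{iw}(x,0)=-\frac1{2\pi^2}D_l\,\pl_i\pl_l\frac1{|x|}+O(|x|^{-4}).
\end{equation}

\subsection{The interaction of two clusters}

Take two clusters with fields $f$ and $f'$, and with spheres as in (\ref{flux}) and (\ref{trace}). Let $Q$ and $Q'$ be the integrals of $W|f|^2$ and $W|f'|^2$ outside their own spheres. Translate the second cluster by a large vector $Z\in\R^3$. On the balls $\B_{2r_0}$ of the second cluster write $f=d\beta$, and on those of the first write $f'=d\beta'$. Both $\beta$ and $\beta'$ can be chosen to be $O(|Z|^{-3})$ in $C^1$. Let $\chi$ and $\chi'$ be cutoffs supported in the balls $\B_{2r_0}$ of the first and second cluster, and equal to one on the balls $\B_{r_0}$. Put
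\[
g=f-d(\chi'\beta),\qquad g'=f'-d(\chi\beta').
\]
The closed form $g+g'$ equals $f$ near the first spheres and $f'$ near the second. It is therefore compatible with the unchanged cores.

The integrals of $W|g|^2$ and $W|g'|^2$ over $\Omega_e$ are $Q+O(|Z|^{-6})$ and $Q'+O(|Z|^{-6})$. For the cross term, let $\check g$ be a closed form that equals $g$ outside the first spheres and is smooth inside them. We can arrange that $g-\check g$ is the differential of a distribution supported inside these spheres. Since $\check g$ vanishes near the second balls, (A) and the equation for $f'$ give $\int W\ip{\check g,f'}=0$. Inside the first spheres $d(\chi\beta')=f'$ solves the homogeneous equation, so it is orthogonal to $g-\check g$. Using (\ref{feq}), we find
\[
\int_{\Omega_e}W\ip{g,g'}=\int W\ip{\check g,g'}=-\int W\ip{f,d(\chi\beta')}=-2\sum_P\ip{\D_P,f'(P)} .
\]
With (\ref{far}), this gives
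\begin{equation}\label{int}
\int_{\Omega_e}W|g+g'|^2=Q+Q'+\frac2{\pi^2}\ip{D_i,D'_l}\,\pl_i\pl_l\frac1{|Z|}+O(|Z|^{-4}).
\end{equation}
As a check, two BPST tails of the size found in \cite{HSSY}, in the attractive channel, give for $\kappa\ep^4$ times the interaction term the value $-48N_c/(5\Lambda|Z|^3)$, with $\Lambda=8\lambda/27\pi$. This is the long-range potential of \cite{BBGK}.

By (\ref{nonzero}), some isospin component of $D$ is a nonzero spatial vector, and likewise for $D'$. Rotate the second cluster so that these two vectors are parallel, and take $Z$ parallel to them. The $3\times3$ isospin matrix $D_i^a{D'_l}^b\pl_i\pl_l|Z|^{-1}$ is then nonzero. As a function of the isospin rotation of the second cluster, the interaction term has average zero. It is not identically zero, because rotation matrices span all $3\times3$ matrices. We can thus choose the orientation so that it equals $-c_1|Z|^{-3}$ with $c_1>0$.

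The Coulomb repulsion is much smaller. For each cluster let $Q_C$ be the integral of $W|\nabla\omega_0|^2$ outside its own spheres. Suppose that any number of clusters are placed at mutual distances at least $|Z|$. Take cutoffs $\chi_c(x)$ with disjoint supports, each equal to one within distance $|Z|/4$ of its cluster. The contribution of a cluster to the numerator of $N$ is $-\int_{\Omega_e}W\nabla\omega_0\cdot\nabla(\chi_c\phi)$. The exponential decay of $\omega_0$ and Poincar\'e's inequality then give, for some $\gamma>0$,
\begin{equation}\label{coul}
N^2\le\sum_{\rm clusters}Q_C+O(e^{-\gamma|Z|}).
\end{equation}

\subsection{The binding inequality}

Let $m\ge2$ and $B_1,\dots,B_m\in\{1,2,3\}$. Assume that these sectors have minimizers for all small $\ep$. Take any sequence $\ep\to0$, and collect the clusters of all $m$ minimizers. There are at least two. By lower semicontinuity,
\begin{equation}\label{old}
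\sum_iE_{B_i}\ge\int_{\rm in}W\big(|F|^2+\ep^4|\nabla\omega|^2\big)+\ep^4\sum_{\rm clusters}(Q+Q_C)-o(\ep^4).
\end{equation}

Place two of the clusters in the attractive orientation, at a large fixed separation $Z$, with exterior 2-form $g+g'$. Give each remaining cluster its own exterior 2-form $f$. Let $\delta>0$. From each of these 2-forms subtract the terms $d(\chi_Pa_P)$, where $\chi_P$ is a cutoff equal to one near the sphere about $P$. The difference vanishes near the spheres, so (A) applies to its extension by zero. We also approximate $\chi_Pa_P$ in $H^1$ by smooth forms. This yields smooth, compactly supported exterior potentials, whose energies are within $\delta$ of the original ones and whose boundary values are within $\delta$ of the $a_P$ in $H^{1/2}$. Move the remaining clusters far enough away that the supports are disjoint and all mutual distances are at least $|Z|$. Call the sum of the potentials $a_\delta$, and set
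\[
a=\ep^2a_\delta+\sum_S{\rm ext}\big(A|_S-\ep^2a_\delta|_S\big),
\]
with $A$ in the gauge of (\ref{trace}).

By (\ref{trace}), $\|a\|_{H^{3/2}}\le C_\delta\ep^2$, and the sum over $S$ has $H^1$ norm at most $(C\delta+o(1))\ep^2$. The quadratic term in $F[a]$ is $O(\ep^4)$ in $L^2$. Combining (\ref{repl}), (\ref{int}), (\ref{coul}) and (\ref{old}) gives
\[
E_{B_1+\dots+B_m}-\sum_iE_{B_i}\le\ep^4\Big(-\frac{c_1}{|Z|^3}+O(|Z|^{-4})+C_Z\delta+o(1)\Big).
\]
Choose first $|Z|$ large and then $\delta$ small. The bracket has a negative limit. Since every sequence $\ep\to0$ has a subsequence for which this holds, there is $c'>0$, depending on the $B_i$, such that for all small $\ep$
\begin{equation}\label{bind}
E_{B_1+\dots+B_m}\le E_{B_1}+\dots+E_{B_m}-c'\ep^4 .
\end{equation}

\section{Existence of the Solitons}

It remains to show that a minimizing sequence can fail to converge only by splitting into pieces of smaller positive charge.

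There are $K$ and $\ep_1$ such that, for $\ep<\ep_1$, every configuration satisfying (\ref{low}) has $\int|F|^2\le1$ outside at most $B$ balls of radius $K\ep$. Otherwise a sequence of counterexamples with $\ep\to0$ and $K\to\infty$ would contradict (\ref{tight}). We take $\ep_1$ small enough that $C_0\ep_1^2<1$, and that (\ref{ball}) gives the hypothesis of (ii) for each $\ep<\ep_1$.

Fix such an $\ep$ and a minimizing sequence with $1\le B\le4$. Group the balls so that their distances stay bounded within each group and diverge between groups. Translating each group in $x$ and using (ii), we obtain finitely many limits $A^{(i)}$, all flat for $|w|>L$. We have
\begin{equation}\label{split}
\sum_iE[A^{(i)}]\le E_B .
\end{equation}
For the Yang--Mills term this is weak lower semicontinuity. For the Coulomb term, use the formula $\|q\|_*^2=\sup_\phi(2\int q\phi-\int W|\nabla\phi|^2)$, with $\phi$ a sum of translated test functions with disjoint supports.

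Let $B_i$ be the baryon number of $A^{(i)}$, which is an integer by (iii). The density $q$ converges around each group, and at most one unit of $\int|q|$ lies outside the balls. Hence $8\pi^2|B-\sum_iB_i|\le1$, and so $\sum_iB_i=B$. Also $8\pi^2B_i\ge-C_0\ep^2>-1$, so $B_i\ge0$. We discard the limits with $B_i=0$, and call the number of the others $m$.

\subsection{The case with $B=1$}

Here $m=1$ and $B_1=1$. By (\ref{split}), $A^{(1)}$ is a minimizer. We may now apply (\ref{bind}) with any number of unit charges. Since $\kappa\ep^4=27N_c/(64\pi\lambda)$, this proves the last statement of the theorem.

\subsection{The case with $B=2,3,4$}

We use induction on $B$. Suppose that all smaller positive charges have minimizers for small $\ep$. Then (\ref{bind}) holds for each of the finitely many partitions of $B$ into two or more positive parts, because these parts are at most three. If $m\ge2$, then (\ref{split}) gives $E_B\ge\sum_iE_{B_i}$, which contradicts (\ref{bind}). Hence $m=1$, and $A^{(1)}$ is a minimizer of baryon number $B$. Multiplying (\ref{bind}) by $\kappa$ gives (\ref{main}). This completes the proof of the theorem.

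\section{Conclusions and Outlook}

We have shown that at strong coupling the Yang--Mills--Chern--Simons energy of holographic QCD has absolute minimizers with the baryon numbers of the deuteron, the triton and the alpha particle. They are bound by at least a constant times $N_c/\lambda$, which is the order predicted in \cite{BBGK}. The linear tails used in earlier work were derived here from the nonlinear minimizers, without assuming that the instantons stay apart.

The restriction on $B$ comes from (\ref{nonzero}). At charge four, the quaternions $1,i,j,k$ give $\sum_lO(\mu_l)=0$, so our argument does not show that a soliton with $B=4$ attracts a further baryon. Existence for $B\ge5$ needs more information on the cores. We have also not proved that the minimizers are smooth, and the compactness arguments give no value for $\lambda_0$. Finally, the results are classical and concern the Yang--Mills truncation of the D8-brane action. It would be interesting to include the higher-derivative terms and to quantize the collective coordinates of these solutions.

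\end{document}
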